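\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lr}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
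\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ses}[3]{0\lr{#1}\lr{#2}\lr{#3}\lr 0}

\begin{document}

\title[Quartic curves in the Mukai-Umemura variety]{Quartic curves in the Mukai-Umemura variety via extensions of ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth prime Fano threefold of degree $22$, for instance the Mukai-Umemura (MU) variety. We show that the ideal sheaf of every subscheme of $X$ with Hilbert polynomial $4m+1$ is resolved by a fixed exceptional pair of vector bundles. It follows that the whole Hilbert scheme of such subschemes is $\Gr(2,4)$. This gives a short proof of the theorem of Chung, Kim and Kim on the smoothness and the Poincar\'e polynomial of this Hilbert scheme for the MU-variety, with no group action, classification of curves or computer calculation.
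\end{abstract}

\maketitle

\section{Motivation and results}
All schemes are defined over $\CC$.

\subsection{Motivation}
Let $X$ be a smooth Fano threefold such that $H=-K_X$ generates $\Pic(X)$ and $H^3=22$. The most symmetric example is the Mukai-Umemura variety, on which $\mathrm{SL}_2$ acts with a dense orbit (\cite{MU83}). Write $\bH_4(X)$ for the Hilbert scheme of all closed subschemes $C\subset X$ with $\chi(\cO_C(m))=4m+1$.

For the MU-variety, Chung, Kim and Kim (\cite[Theorem 1.1]{CKK24}) proved that $\bH_4(X)$ is a smooth fourfold and found its Betti numbers. They classify the torus fixed quartics by means of Kuznetsov's flop (\cite{Kuz97}) and the theory of multiple structures, compute the tangent weights, partly with Macaulay2, and apply the Bia{\l}ynicki-Birula decomposition. They also recall from \cite{Kuz97} that $\bH_4(X)$ is birational to $\Gr(2,4)$.

More recently, Chung and Lee (\cite[Proposition 3.2 and Remark 3.3]{CL26}), building on \cite{AF06, Fae07}, identified a \emph{connected component} of $\bH_4(X)$ with $\Gr(2,4)$, for general $X$ and for the MU-variety. As their introduction explains, they denote this component and the entire Hilbert scheme by the same symbol. To recover the theorem of \cite{CKK24} in this way, one still has to exclude other components, which might consist of reducible or non-reduced curves, or of curves with embedded or isolated points. The irreducibility of $\bH_4(X)$ is taken as a hypothesis in \cite{CK26}.

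\subsection{Results}
We treat all points of the Hilbert scheme by a single argument.

\begin{theorem}[Proposition \ref{mainpr}]\label{mainthm}
Let $X$ be the MU-variety, or any other smooth prime Fano threefold of degree $22$. Then $\bH_4(X)\cong\Gr(2,4)$. In particular,
\begin{enumerate}
\item $\bH_4(X)$ is a smooth irreducible variety of dimension $4$, and
\item its Poincar\'e polynomial is $P(\bH_4(X))=1+p+2p^2+p^3+p^4$.
\end{enumerate}
\end{theorem}

The threefold $X$ carries an exceptional pair $(\cG,\cE)$ of stable bundles of ranks $3$ and $2$, and the condition $\chi(\cO_C(m))=4m+1$ says precisely that $\ch(I_C)=2\ch(\cE)-\ch(\cG)$. Hence $\chi(I_C,\cG)=-1$, which forces a non-split extension
\[
\ses{\cG}{N}{I_C}.
\]
Whatever $C$ looks like, $N$ is semistable with the Chern character of $\cE^{\oplus2}$, and we deduce that $N\cong\cE^{\oplus 2}$. Thus $C$ is given by a plane in the $4$-dimensional space $\Hom(\cG,\cE)$.

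\subsection{Comments on Theorem \ref{mainthm}}
Apart from standard sheaf theory, the proof uses the pair $(\cG,\cE)$, due to Mukai and Kuznetsov, and Bogomolov's inequality. No result about curves in $X$ is used, not even about lines or conics.

The new step is Section \ref{resol}. It replaces the classification of fixed curves in \cite{CKK24}. The family in Section \ref{family} and the local computation in Section \ref{tangent} are variants of those of Chung and Lee, who present the same ideal sheaves as quotients of a stable bundle of rank $5$. Working with $\cG$ lets us omit that bundle and the theory of determinantal loci. Two classical ideas also enter. Proving a vanishing theorem by applying Bogomolov's inequality to an extension is the method of Mumford and Reider (see \cite{Rei88}). Recognizing exceptional bundles from stability and an Euler characteristic goes back to Dr\'ezet-Le Potier and Mukai (\cite{DLP85, Muk87}).

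\subsection{Stream of the paper}
Section 2 states the results that we quote. Section 3 constructs a morphism $\Gr(2,4)\lr\bH_4(X)$. Section 4 shows that it is surjective, and then that it is an isomorphism.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\Gr(2,A)$ is the variety of $2$-dimensional subspaces of a vector space $A$.
\item The classes $1$, $H$, $\ell=H^2/22$, $\pt=H\ell$ form a basis of $\rH^{\mathrm{even}}(X,\QQ)$. We regard $c_1$ as an integer through $\Pic(X)=\ZZ H$.
\item The slope of a nonzero torsion-free sheaf is $\mu=c_1/\rank$, and (semi)stability always refers to $\mu$.
\item $\chi(F,F')=\sum_i(-1)^i\dim\Ext^i(F,F')$. By Riemann-Roch, it is a bilinear function of $\ch(F)$ and $\ch(F')$.
\item $P(Y)=\sum_i b_i(Y)p^{i/2}$ for a smooth projective variety $Y$.
\end{itemize}

\section{Preliminary}

\subsection{An exceptional pair on $X$}
Throughout, $X$ is as in Theorem \ref{mainthm}.

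\begin{proposition}[\protect{\cite{Kuz96, Kuz97}; see \cite[Theorems 2.5 and 4.1]{Kuz09}, \cite{Fae07}}]\label{pair}
There are stable vector bundles $\cE$ and $\cG$ on $X$ with the following properties.
\begin{enumerate}
\item $\ch(\cE)=2-H+4\ell-\frac16\pt$ and $\ch(\cG)=3-2H+12\ell-\frac43\pt$.
\item The pair $(\cG,\cE)$ is exceptional. That is, $\Hom(\cE,\cE)=\Hom(\cG,\cG)=\CC$, $\Ext^{i}(\cE,\cE)=\Ext^{i}(\cG,\cG)=0$ for $i>0$, and $\Ext^i(\cE,\cG)=0$ for all $i$.
\item The space $A:=\Hom(\cG,\cE)$ has dimension $4$.
\end{enumerate}
\end{proposition}

To match the references, let $\cE$ and $\cF$ be the Mukai bundles of ranks $2$ and $3$, called $\cE_2$ and $\cE_3$ in \cite{Kuz09}, and put $\cG=\cF^*(-1)$. The Mukai bundles have $c_1=-1$, $\chi=0$ and $c_2=7\ell$, $10\ell$ respectively. This gives (1) by the Riemann-Roch formula
\begin{equation}\label{rr}
\chi(F)=r+\tfrac{23}{6}a+\tfrac12 b+c\qquad\text{if}\quad \ch(F)=r+aH+b\ell+c\,\pt.
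\end{equation}
The pair $(\cG,\cE)$ is the middle of the full exceptional collection of four bundles in \cite[Theorem 4.1]{Kuz09}. Such a collection is strong (\cite{BP94}), so (3) is the equality $\chi(\cG,\cE)=4$.

Note that $\mu(\cE)=-\frac12$ and $\mu(\cG)=-\frac23$. By \eqref{rr}, a closed subscheme $C\subset X$ has Hilbert polynomial $4m+1$ if and only if
\begin{equation}\label{class}
\ch(I_C)=1-4\ell+\pt=2\ch(\cE)-\ch(\cG).
\end{equation}

\subsection{Torsion-free sheaves and Bogomolov's inequality}
We use the following elementary facts (cf. \cite[Chapter 1]{HL10}). A saturated subsheaf of a vector bundle is reflexive. An injective map between reflexive sheaves with the same rank and $c_1$ is an isomorphism outside codimension two, hence everywhere. A torsion-free sheaf $I$ of rank one with $c_1=0$ has $I^{**}\cong\cO_X$. So it is isomorphic to the ideal sheaf of a unique subscheme of dimension at most one, and
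\begin{equation}\label{simple}
\Hom(I,I)=\Hom(I,\cO_X)=\CC.
\end{equation}
Serre duality on $X$ reads $\Ext^i(F,F')^*\cong\Ext^{3-i}(F',F(-1))$.

\begin{theorem}[\protect{Bogomolov, \cite[Theorem 7.3.1]{HL10}}]\label{bog}
A semistable torsion-free sheaf $F$ on $X$ with $c_1(F)=0$ satisfies $\ch_2(F)\cdot H\leq0$.
\end{theorem}

\section{Construction of a flat family of quartic curves}\label{family}

\begin{lemma}\label{sub}
Let $T$ be a vector space of dimension $2$, and let $K\subset T\otimes\cE$ be a saturated subsheaf with $0<\rank K<4$ and $\mu(K)\geq-\frac23$. Then either $K=t\otimes\cE$ for some $0\neq t\in T$, or $(\rank K,c_1(K))=(3,-2)$.
\end{lemma}
\begin{proof}
Since $T\otimes\cE$ is semistable, $-\frac23\leq\mu(K)\leq-\frac12$. So $(\rank K,c_1(K))$ is $(3,-2)$ or $(2,-1)$. In the second case $K$ is semistable of slope $-\frac12$. Choose a linear form on $T$ for which the induced map $K\lr\cE$ is nonzero. Its image is a quotient of $K$ and a subsheaf of $\cE$, so it has slope $-\frac12$ and hence rank $2$. The map is therefore injective, and it is an isomorphism because $K$ is reflexive. As $\Hom(\cE,\cE)=\CC$, the inclusion $\cE\cong K\subset T\otimes\cE$ is given by a vector $t\in T$.
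\end{proof}

\begin{notation}
For $W\in\Gr(2,A)$, let $\alpha_W:\cG\lr W^*\otimes\cE$ be the canonical map. In a basis $w_1,w_2$ of $W$, it is $(w_1,w_2):\cG\lr\cE^{\oplus2}$.
\end{notation}

\begin{proposition}[\protect{cf. \cite[Proposition 3.1]{CL26}}]\label{fam}
For each $W\in\Gr(2,A)$, there is a unique $[C_W]\in\bH_4(X)$ with an exact sequence
\begin{equation}\label{res}
0\lr\cG\stackrel{\alpha_W}{\longrightarrow}W^*\otimes\cE\lr I_{C_W}\lr0.
\end{equation}
The assignment $W\mapsto[C_W]$ is a morphism $\Psi:\Gr(2,A)\lr\bH_4(X)$.
\end{proposition}
\begin{proof}
Let $K$ be the saturation of the image of $\alpha_W$. Then $0<\rank K\leq3$, and $\mu(K)\geq-\frac23$ by the stability of $\cG$. Since $w_1$ and $w_2$ are linearly independent, $K$ is not of the form $t\otimes\cE$. By Lemma \ref{sub}, $K$ has the same rank and $c_1$ as $\cG$, so $\cG\lr K$ is injective and thus an isomorphism. Hence $\coker(\alpha_W)$ is torsion-free with the Chern character \eqref{class}. This gives \eqref{res}.

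Let $\cW$ be the tautological subbundle on $\Gr(2,A)$, and let $\alpha:\cO\boxtimes\cG\lr\cW^*\boxtimes\cE$ be the universal map on $\Gr(2,A)\times X$. Since $\det\cG\cong(\det\cE)^{\otimes2}$, the wedge product with $\bigwedge^3\alpha$ defines a map
\[
u:\coker(\alpha)\lr\cL:=(\det\cW^*)^{\otimes2}\boxtimes\cO_X.
\]
On the fiber over $W$, it is a nonzero, hence injective, map $I_{C_W}\lr\cO_X$. By \cite[Theorem 22.5]{Mat86}, $\coker(u)$ is flat over $\Gr(2,A)$. So $\coker(u)\otimes\cL^{-1}=\cO_{\cC}$ for a flat family $\cC$ of subschemes with fibers $C_W$.
\end{proof}

\section{Hilbert scheme of curves of degree $4$ in $X$}

\subsection{Resolution of an arbitrary quartic}\label{resol}
In this subsection, $C\subset X$ is any closed subscheme with Hilbert polynomial $4m+1$. We do not assume that it is reduced, connected or of pure dimension.

\begin{lemma}\label{ext}
Let $\cV$ be $\cG$ or $\cE(-1)$. In any non-split extension
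\[
\ses{\cV}{N}{I_C},
\]
the sheaf $N$ is semistable.
\end{lemma}
\begin{proof}
The sheaf $N$ is torsion-free, with $\mu(N)=-\frac12$ if $\cV=\cG$ and $\mu(N)=-1$ if $\cV=\cE(-1)$. Let $S\subset N$ be a subsheaf with $0<\rank S<\rank N$. Put $S'=S\cap\cV$, and let $S''$ be the image of $S$ in $I_C$. Note that $c_1(S'')\leq0$.

If $S''=0$, then $\mu(S)\leq\mu(\cV)<\mu(N)$.

If $S'$ and $S''$ are both nonzero, then $\rank S=\rank S'+1$ and $c_1(S)\leq c_1(S')$. For $\cV=\cG$, stability gives $c_1(S')\leq-1$ when $\rank S'=1$, and $c_1(S')\leq-2$ when $\rank S'=2$. So $\mu(S)\leq-\frac12$. For $\cV=\cE(-1)$, which has slope $-\frac32$, we have $\rank S'=1$ and $c_1(S')\leq-2$. So $\mu(S)\leq-1$.

If $S'=0$, then $S\cong S''$ has rank one, and it suffices to exclude $c_1(S'')=0$. In that case $R=I_C/S''$ is supported in dimension at most one, so
\[
\Ext^1(R,\cV)^*\cong\rH^2(\cV^*\otimes R(-1))=0.
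\]
Therefore the restriction map $\Ext^1(I_C,\cV)\lr\Ext^1(S'',\cV)$ is injective. But it kills the class of our extension, because $S''$ lifts to the subsheaf $S\subset N$. This is a contradiction.
\end{proof}

\begin{lemma}\label{van}
We have $\Ext^2(\cE,I_C)=0$.
\end{lemma}
\begin{proof}
Otherwise Serre duality gives a non-split extension $\ses{\cE(-1)}{N}{I_C}$. By Lemma \ref{ext}, $N(1)$ is semistable. It has $c_1=0$ and
\[
\ch_2(N(1))=\ch_2(\cE)+\ch_2(I_C(1))=4\ell+(11-4)\ell=11\ell,
\]
which contradicts Theorem \ref{bog}.
\end{proof}

\begin{proposition}\label{surj}
There exists $W\in\Gr(2,A)$ such that $C=C_W$.
\end{proposition}
\begin{proof}
By \eqref{class} and (2) of Proposition \ref{pair},
\[
\chi(I_C,\cG)=2\chi(\cE,\cG)-\chi(\cG,\cG)=-1.
\]
Moreover $\Ext^3(I_C,\cG)^*\cong\Hom(\cG,I_C(-1))=0$, since $\cG$ is stable of slope greater than $-1$. Hence $\Ext^1(I_C,\cG)\neq0$, and there is a non-split extension
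\begin{equation}\label{serre}
\ses{\cG}{N}{I_C}.
\end{equation}
Here $\ch(N)=2\ch(\cE)$, and $N$ is semistable by Lemma \ref{ext}. We have $\Ext^2(\cE,N)\cong\Ext^2(\cE,I_C)=0$ by Lemma \ref{van}, so
\[
\dim\Hom(\cE,N)\geq\chi(\cE,N)=2\chi(\cE,\cE)=2.
\]
Choose a $2$-dimensional subspace $T\subset\Hom(\cE,N)$, and let $K$ be the kernel of the evaluation map $T\otimes\cE\lr N$. The image is nonzero and torsion-free of slope at most $-\frac12$. So if $K\neq0$, then $K$ is saturated, $\rank K<4$ and $\mu(K)\geq-\frac12$. Lemma \ref{sub} then gives $K=t\otimes\cE$ for some $t\neq0$, which is absurd because $t$ is a nonzero map $\cE\lr N$. Thus the evaluation map is injective. Its source and target have the same Hilbert polynomial, so $N\cong\cE^{\oplus2}$.

The first map of \eqref{serre} is now a pair $(w_1,w_2)$ of elements of $A$. They are linearly independent, since a bundle of rank $3$ does not embed in $\cE$. For their span $W$, we get $I_C\cong\coker(\alpha_W)$, that is, $C=C_W$.
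\end{proof}

\subsection{Smoothness and Poincar\'e polynomial of $\bH_4(X)$}\label{tangent}

\begin{proposition}[\protect{cf. \cite[Proposition 3.2]{CL26}}]\label{local}
The morphism $\Psi$ is injective, and the tangent space of $\bH_4(X)$ at each $[C_W]$ has dimension at most $4$.
\end{proposition}
\begin{proof}
Put $I=I_{C_W}$. Applying $\Hom(\cE,-)$ and $\Hom(\cG,-)$ to \eqref{res} and using Proposition \ref{pair}, we find
\[
\Hom(\cE,I)=W^*,\qquad\Ext^1(\cE,I)=0,\qquad\dim\Hom(\cG,I)=2\cdot4-1=7.
\]
By the first equality, the surjection in \eqref{res} is the evaluation map $\Hom(\cE,I)\otimes\cE\lr I$, which depends only on $I$. The identification of its kernel with $\cG$ is unique up to a scalar. So $I$ determines the span $W$ of the two components of $\alpha_W$, and $\Psi$ is injective.

Applying $\Hom(-,I)$ to \eqref{res} gives an exact sequence
\[
0\lr\Hom(I,I)\lr\Hom(W^*\otimes\cE,I)\lr\Hom(\cG,I)\lr\Ext^1(I,I)\lr0.
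\]
The first three spaces have dimensions $1$, $4$ and $7$, so $\dim\Ext^1(I,I)=4$. Finally, apply $\Hom(I,-)$ to $\ses{I}{\cO_X}{\cO_{C_W}}$. By \eqref{simple}, the tangent space $\Hom(I,\cO_{C_W})$ embeds in $\Ext^1(I,I)$.
\end{proof}

\begin{proposition}\label{mainpr}
The morphism $\Psi:\Gr(2,A)\lr\bH_4(X)$ is an isomorphism. In particular, $\bH_4(X)$ is a smooth irreducible fourfold with $P(\bH_4(X))=1+p+2p^2+p^3+p^4$.
\end{proposition}
\begin{proof}
By Propositions \ref{surj} and \ref{local}, $\Psi$ is a bijective morphism of projective schemes. Hence $\bH_4(X)$ is irreducible of dimension $4$. All its tangent spaces have dimension at most $4$, so it is smooth. A bijective morphism of smooth complex varieties is an isomorphism by Zariski's main theorem. The six Schubert cells of $\Gr(2,4)$ have dimensions $0,1,2,2,3,4$, which gives the Poincar\'e polynomial.
\end{proof}

\begin{remark}
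The following comparison is not needed for the proof. For the MU-variety, $A\cong\Sym^3\CC^2$ has weights $\pm1,\pm3$ under a maximal torus of $\mathrm{SL}_2$. The fixed points of $\Gr(2,A)$ are the six coordinate planes $W$. The weights of $\Hom(W,A/W)$ are $\pm(6,4,4,2)$, $\pm(6,2,2,-2)$ and, twice, $(4,2,-2,-4)$. They agree with the weights found in \cite[Section 4.3]{CKK24} at the quadruple lines, the unions of a double line and a conic, and the two reduced fixed quartics.
\end{remark}

\end{document}
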